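\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\claimproof}{\par\smallskip\noindent\emph{Proof of the claim.} }
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

\begin{document}

\title{Realizable Euler-genus spectra of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Yang recently settled a conjecture of \v{S}ir\'a\v{n} by showing that the Euler-genus spectrum of a connected signed graph starts at some integer $d$, makes $t$ steps of size two, and then makes $r$ steps of size one. Their theorem does not say which sets of this form occur.

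We show that not all of them do, and we find the missing condition. For $d\ge2$ and $(t,r)\ne(2,3)$, such a set is a spectrum if and only if $t=0$, or $r$ is even, or $r\ge t+2$. The condition is necessary for every $d$. This determines the spectra up to translation, except for the single pair $(t,r)=(2,3)$, which remains open. The proof combines a decomposition of maximum genus embeddings with re-embedding along paths in the orientable double cover.
\end{abstract}

\section{Introduction}
A basic question of topological graph theory asks for the surfaces on which a given graph embeds. Here all embeddings are cellular, and graphs may have loops and multiple edges; see \cite{MT} for terminology. The orientable surface $\mathbb S_g$ has \emph{Euler-genus} $2g$, and the nonorientable surface $\mathbb N_g$ has Euler-genus $g$. By the interpolation theorems of Duke \cite{Duke} and Stahl \cite{Stahl}, the orientable genera of a connected graph are consecutive integers, and so are its nonorientable genera.

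In a \emph{signed graph} $\Sigma=(G,\sigma)$ every edge of $G$ is positive or negative, and the sign of a cycle is the product of the signs of its edges. If all cycles are positive, $\Sigma$ is \emph{balanced}. Following Zaslavsky \cite{Zas}, an \emph{embedding} of $\Sigma$ is an embedding of $G$ in which exactly the positive cycles preserve orientation. For connected $\Sigma$, the Euler-genera of these embeddings form the \emph{Euler-genus spectrum} $\cS(\Sigma)$, with maximum $\gamma_M^E(\Sigma)$.

Zaslavsky conjectured an interpolation theorem for signed graphs. \v{S}ir\'a\v{n} \cite{Siran} disproved it, for instance by an example with spectrum $\{1,3,4,\ldots,9\}$, and asked whether gaps are confined to the bottom of the spectrum. In 2026, Chen and Yang proved that they are. For integers $d,t,r\ge0$, put
\[
T(d,t,r)=\{d,d+2,\ldots,d+2t\}\cup\{d+2t+1,d+2t+2,\ldots,d+2t+r\}.
\]
This set has $t$ gaps.

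\begin{theorem}[{\cite[Theorems 1.2--1.4]{CY}}]\label{t:CY}
The spectrum of every connected signed graph has the form $T(d,t,r)$.
\end{theorem}

Theorem \ref{t:CY} gives no relation between the parameters and realizes none of them. Our main result does both.

\begin{theorem}\label{t:main}
Let $d\ge2$ and $t,r\ge0$, with $(t,r)\ne(2,3)$. Then $T(d,t,r)$ is the spectrum of a connected signed graph if and only if $t=0$, or $r$ is even, or $r\ge t+2$.
\end{theorem}

Thus, when the two ends of a spectrum have the same parity, its gaps may continue up to $\gamma_M^E-3$ even though both parities occur. When the ends have different parities, the number of gaps is less than $(\gamma_M^E-d)/3$. In particular, $\gamma_M^E-2$ is never a gap. Theorem \ref{t:main} is the combination of the next two theorems.

\begin{theorem}\label{t:suff}
Let $d\ge2$. If $t=0$, or $r$ is even, or $r\ge t+2$, then some connected signed graph has spectrum $T(d,t,r)$.
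\end{theorem}

\begin{theorem}\label{t:nec}
Let $\Sigma$ be a connected signed graph with $\cS(\Sigma)=T(d,t,r)$, where $t\ge1$ and $r$ is odd. Then $r\ge t+2$ if $t\ne2$, and $r\ge3$ if $t=2$.
\end{theorem}

Section \ref{s:pre} develops the re-embedding tools. Sections \ref{s:suff} and \ref{s:nec} contain the proofs of Theorems \ref{t:suff} and \ref{t:nec}. Section \ref{s:con} describes what is left open.

\section{Preliminaries}\label{s:pre}
We recall some standard facts, and then study how cheaply two faces can be joined by changing rotations.

\subsection{Faces and the intersection form}
With the signs fixed, an embedding is given by a rotation system. A \emph{corner} is the angle between two consecutive half-edges. Faces of a disconnected graph are counted component by component. A new edge between corners of different faces merges these faces. A new edge between two corners of one face splits the face for one choice of its sign, and leaves a single face for the other. Consequently, joining $\Sigma_1$ and $\Sigma_2$ by a bridge gives the spectrum $\cS(\Sigma_1)+\cS(\Sigma_2)$.

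Let $Z(G)$ be the cycle space over $\mathbb F_2$, of dimension $\beta(G)$. Edges and half-edges are regarded as coordinate functionals on $Z(G)$, and $\sigma(z)$ is the parity of the number of negative edges in $z$. An embedding $\rho$ has a symmetric mod $2$ intersection form $A_\rho$ on $Z(G)$, whose rank is the Euler-genus of $\rho$ \cite{Mohar}. We have $A_\rho(z,z)=\sigma(z)$, vertex-disjoint cycles are orthogonal, and the restriction of $A_\rho$ to a subgraph is the form of the induced embedding. Exchanging two consecutive half-edges $h,h'$ at a vertex adds $h\wedge h'=h\otimes h'+h'\otimes h$ to $A_\rho$.

\subsection{Flips along a path}
To \emph{flip} a vertex of degree three is to reverse its rotation. Equivalently, we detach one of its edges, leaving a \emph{free end} of degree one, and reattach it in the opposite corner. A vertex \emph{touches} the faces in which it has a corner, and a walk touches what its vertices touch. Flips alter only the faces touched by the flipped vertices. A face with just one corner at these vertices stays in one piece, as part of a new face.

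The \emph{loss} of an operation is the amount by which it lowers the number of faces. An edge is \emph{flat} if it has the same face on both sides. By choosing the rotations along a path one at a time, we can \emph{steer} a boundary walk along the path. In the same way, any positive cycle can be made into a face.

\begin{lemma}\label{l:steer}
Let $P$ be a path ending at a free end in an embedded signed graph of maximum degree three. Assume that no set of flips on $P$ has an odd loss $\le3$.
\begin{enumerate}
\item Suppose that a face $O$ has exactly one corner on $P$, at its first vertex, and that $P$ touches $n$ other faces. Then flips on $P$ bring $O$ and the free end into one face with loss at most $2\lfloor(n+1)/3\rfloor$.
\item Suppose that $P$ also starts at a free end and touches $n$ faces. Then flips on $P$ bring both ends into one face with loss at most $2\lfloor(n-1)/3\rfloor$.
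\end{enumerate}
\end{lemma}

\begin{proof}
Flips that touch $s+1$ faces lose at most $s$. For $s\le3$, the assumption improves this to $2\lfloor s/2\rfloor$.

(a) We use induction on the length of $P$. If $n\le3$, steer $O$ to the end of $P$. Let $n\ge4$. If the first edge is flat, flip the first vertex. This has loss $0$ and extends $O$ along the first edge, and we continue from the last vertex touching $O$.

Otherwise let $a,b$ be the faces on the first edge, and let $c$ be the next new face. The last vertex $v$ touching $\{a,b,c\}$ has just one corner in these faces, say in $y$. Steer $O$ into the first corner of $y$ on $P$. This joins all of $y$ to $O$ with loss at most $2$. We continue from $v$, with at most $n-3$ other faces.

The assumption on odd losses is inherited. In the first case nothing was lost. In the second, the rest of $P$ has only one corner in the altered faces, so flips on it have the same loss as before.

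(b) We may assume $n\ge2$. Let $O$ and $a$ be the first two faces on $P$, and let $v$ be the last vertex touching either. If $v$ touches $a$, steer from the first vertex into the first corner of $a$, which loses nothing. Now apply (a) from $v$, with at most $n-2$ other faces.
\end{proof}

\subsection{Links}
In this subsection the graph is cubic and loopless and its embedding is oriented, so every set of flips has even loss. A vertex has \emph{type} $(x,y,z)$, read cyclically, if the faces $x,y,z$ arrive along its three edges and the faces $y,z,x$, respectively, leave along them. After the vertex is flipped, a walk arriving in a face continues in the preceding face of the type. A vertex is \emph{proper} if its three faces are distinct.

The edges between two distinct faces $p,q$ form disjoint cycles and paths. We call the paths \emph{$pq$-segments}. The two ends of such a segment are proper, of types $(x,p,q)$ and $(y,q,p)$.

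Let $v$ have type $(x,a,b)$ with $x\notin\{a,b\}$, and let $e$ be its edge between $a$ and $b$. Face tracing gives two operations of loss $0$.
\begin{enumerate}[label=(F\arabic*)]
\item If $a=b$, flipping $v$ joins $x$ to the part of $a$ that leaves $v$ along $e$ and runs until it returns along $e$.
\item If $a\ne b$ and $v'$ has the reversed type $(x,b,a)$, flipping $v$ and $v'$ produces three faces. Two of them lie on $e$ and together contain $x$.
\end{enumerate}

\begin{definition}
Let $x\ne y$ be faces and let $L$ be a set of other faces. A \emph{link of weight $j$ from $x$ to $y$ through $L$} is a set of vertices with exactly one corner in $x$, exactly one in $y$, and all others in $L$, whose flipping puts $x$ and $y$ into one face with loss at most $2j$.

A \emph{passage} from $x$ to $y$ is a walk whose only corners in $x$ and $y$ are one in $x$ at its first vertex and one in $y$ at its last vertex. The other faces it touches are its \emph{inner faces}.
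\end{definition}

Links are symmetric in $x$ and $y$. Links from $x$ to $y$ and from $y$ to $z$ that have no face but $y$ in common combine into a link from $x$ to $z$, and their weights add. We write such a combination as $x\to y\to z$.

\begin{lemma}\label{l:links}
Each of the following gives a link from $x$ to $y$ through the other faces mentioned. Different letters denote different faces.
\begin{enumerate}
\item A vertex touching $x,y,a$, with weight $1$.
\item Vertices of types $(x,a,b)$ and $(y,b,a)$, with weight $1$.
\item Vertices of types $(x,a,b)$, $(y,b,c)$, $(a,c,b)$ that occur on $b$ in this cyclic order, with weight $1$.
\item A passage from $x$ to $y$ with $n$ inner faces, with weight $\lfloor n/3\rfloor+1$. The weight can be taken to be $\lceil n/3\rceil$ if the first or last edge is flat, and $2$ if the passage is part of a boundary walk.
\end{enumerate}
\end{lemma}

\begin{proof}
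In (a) the three faces merge. In (b) one new face runs through $x,b,y,a$, and by parity there is another. In (c) one new face runs through $x,b,y,c,a$ and misses part of $b$, so by parity the five faces become at least three.

In (d) we may assume that the passage is a path with at least one edge. Detach the last edge from the last vertex. The number of inner faces becomes $n+1$ if this edge is flat, and $n-1$ otherwise. Apply Lemma \ref{l:steer}(a) with $O=x$, and reattach the edge in the corner of $y$. The total loss is at most $2\lceil n/3\rceil$ or $2\lfloor n/3\rfloor+2$, respectively. For a part of a boundary walk it suffices to flip its two ends.
\end{proof}

\subsection{Crossing three faces}
Let $L$ be a set of three faces. A \emph{gate} of $L$ is a vertex of type $(x,p,q)$ with $p,q\in L$ and $x\notin L$. We call $x$ its \emph{third face}. If $p\ne q$, the gate \emph{carries the arc} $pq$.

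Let $R$ be a set of vertices such that every edge that leaves $R$ and lies on a face of $L$ ends at a gate whose third face does not touch $R$. Call these gates \emph{external}, and the gates in $R$ \emph{internal}. Divide the third faces of the external gates arbitrarily into \emph{primary} and \emph{foreign} faces, and name the gates accordingly.

\begin{lemma}\label{l:gates}
\begin{enumerate}
\item Among the external gates, the number of arcs $pq$ minus the number of arcs $qp$ is the same for the three pairs of $L$, taken cyclically. We call it the external \emph{flow}. The same holds for the internal gates.
\item Suppose that the external flow is nonzero and that a primary gate carries an arc. If a foreign gate carries an arc, then a primary face has a link of weight $2$ through $L$ to a foreign face. If an internal gate carries an arc, then either there is such a link, or a primary face has a link of weight $1$ through $L$ to the third face of an internal gate.
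\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R'$ consist of the vertices of $R$ touching a face outside $L$. Each face of $L$ enters $R$ as often as it leaves $R$, and the same is true of $R'$. It does so at external and at internal gates, respectively. The remaining internal gates are joined in pairs, and their arcs cancel. Hence the arcs of either kind have equal indegree and outdegree at each face of $L$.

(b) All three pairs carry external arcs. So if a foreign gate carries an arc, there are a primary and a foreign gate on different pairs $\{p,q\}$ and $\{q,u\}$. Combine the two links to $q$ from Lemma \ref{l:links}(a).

For the second assertion, suppose that neither link exists. We can write $L=\{a,b,c\}$ so that primary gates carry $ab,bc,ca$. By Lemma \ref{l:links}(b), the given internal arc is one of these, say $ca$. The presence of a primary and an internal arc $ca$ has the following consequences. No external or internal gate carries $ac$, so both flows are positive. Hence no foreign gate carries an arc, both primary and internal gates carry $ab,bc,ca$, and none carries a reversed arc.

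By (F1), flipping a vertex of $R$ of type $(a,b,b)$ or $(c,b,b)$ has loss $0$, shortens $b$, and preserves the arcs $ca$. A link through the new triple would give a link through the old one. So we may assume that $R$ has no such vertex.

Let $v$ be a primary gate carrying $ab$, and let $v'$ be an internal gate carrying $bc$. Follow $b$ from $v'$ until it first leaves $R$, and consider the last edge by which it leaves $R'$. This edge lies between $a$ and $b$ or is flat.

In the first case, $b$ follows an $ab$-segment to its other end. This end is not a gate, since it would carry $ba$. It is therefore a vertex of $R$ of type $(a,c,b)$, met after $v'$ and before $v$, and Lemma \ref{l:links}(c) gives a forbidden link.

In the second case, $b$ runs along flat edges from an internal gate to an external gate $v''$ of type $(x,b,b)$. By Lemma \ref{l:links}(d), $x$ is foreign. Going backwards along $b$ from $v'$, we follow a $bc$-segment to a vertex $m\in R$ of type $(a,c,b)$. Flip $v''$. By (F1), $m$ now has type $(x',a,c)$, where $x'$ contains $x$. Lemma \ref{l:links}(b), applied to $m$ and a primary gate carrying $ca$, links a primary face to $x$. This contradiction completes the proof.
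\end{proof}

\section{The proof of Theorem \ref{t:suff}}\label{s:suff}
We add one negative edge to a chain of balanced blocks. The idea of creating gaps by attaching an unbalanced part to a balanced graph goes back to \v{S}ir\'a\v{n} \cite{Siran}.

Let $H$ be obtained from $K_4$ on $\{1,2,3,4\}$ by subdividing $12$ with a vertex $s$ and $34$ with a vertex $s'$. Since $H+ss'=K_{3,3}$, no planar embedding of $H$ has $s$ and $s'$ on a common face. Flipping vertex $3$ in a planar embedding gives a toroidal embedding $\rho_H$ with two faces, both touched by $s$. The path $s\,1\,4\,s'$ is the complement of a spanning tree of $H$.

Let $n=t+1$, and take copies $H_1,\ldots,H_n$ of $H$. Form $G_1$ by adding the edges $s_i's_{i+1}$. Form $G_2$ by identifying $s_i'$ with $s_{i+1}$ instead, and adding a loop at $s_1$ if $n$ is odd. Let $\Sigma_j$ consist of $G_j$, with all edges positive, and one negative edge $s_1s_n'$.

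\begin{lemma}\label{l:chain}
We have $\cS(\Sigma_1)=T(2,t,2)$ and $\cS(\Sigma_2)=T(2,t,r_0)$, where $r_0$ is the least odd integer with $r_0\ge t+2$.
\end{lemma}

\begin{proof}
An embedding of $\Sigma_j$ arises from an orientable embedding $\rho$ of $G_j$, say of genus $g$. Its Euler-genus is $2g+1$ if the negative edge joins two corners of one face, and $2g+2$ otherwise.

Suppose that a face of $\rho$ touches $s_1$ and $s_n'$. Its boundary crosses each $H_i$ from $s_i$ to $s_i'$, so the induced embedding of $H_i$ is not planar. Choose $z_i,z_i'\in Z(H_i)$ with $A_\rho(z_i,z_i')=1$. One of $z_i,z_i',z_i+z_i'$ avoids $s_i'$, and we may assume it is $z_i$. Then $z_i$ is orthogonal to $Z(H_k)$ for $k>i$. Thus the matrix $(A_\rho(z_i,z_k))$ is zero and $(A_\rho(z_i,z_k'))$ is unitriangular, which gives $g\ge n$. Equality is attained by joining copies of $\rho_H$ inside their large faces. Hence the least odd element of $\cS(\Sigma_j)$ is $2n+1$. Since $G_j$ is planar and $\Sigma_j$ is unbalanced, the least even element is $2$.

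As $\beta(H)=3$, the graph $G_1$ has maximum genus $n$. In the embedding just described, $s_1$ touches two faces, so $\gamma_M^E(\Sigma_1)=2n+2$.

The graph $G_2$ has a spanning tree whose complement is connected and has an even number of edges. By Xuong's theorem \cite{Xuong}, such a graph has an orientable embedding with one face. Hence $\gamma_M^E(\Sigma_2)=\beta(G_2)+1=2n+r_0$. Theorem \ref{t:CY} now determines both spectra.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:suff}]
A negative loop has spectrum $\{1\}$. Three parallel edges have spectrum $\{0,2\}$ if all are positive, and $\{1,2\}$ if exactly one is negative. Attach these graphs by bridges. Adding $\{1\}$ increases $d$ by one. Adding $\{0,2\}$ increases $r$ by two if $r\ge1$, and increases $t$ by one if $r=0$. Starting from $T(1,0,0)$, $T(1,0,1)$ and the spectra in Lemma \ref{l:chain}, we obtain all the required sets.
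\end{proof}

\section{The proof of Theorem \ref{t:nec}}\label{s:nec}
We count faces instead of Euler-genera. Fix $t\ge1$, and write $F$ and $\mu$ for the largest and smallest number of faces in an embedding of the signed graph at hand. If $\cS(\Sigma)=T(d,t,r)$, then
\begin{equation}\label{e:gap}
\text{no embedding has $F-1,F-3,\ldots,F-2t+1$ faces.}
\end{equation}
The main step is the following bound.

\begin{proposition}\label{p:faces}
If a connected, bridgeless, unbalanced cubic signed graph satisfies \eqref{e:gap}, then $F\ge3t+2$. If moreover $t\ge4$, then $F\ge3t+3$.
\end{proposition}

We first deduce Theorem \ref{t:nec} from the proposition, and then prove the proposition.

\subsection{Reduction to one face}
Theorem \ref{t:nec} concerns $F-\mu$, so we must reduce to $\mu=1$. This is where the parity of $r$ is used. The decomposition below is of the kind found by Nebesk\'y \cite{Neb} for graphs and by \v{S}ir\'a\v{n} and \v{S}koviera \cite{SS} for signed graphs. We derive what we need from a generic matrix, in the manner of Tutte \cite{Tutte}.

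Fix an embedding $\rho$ of a connected signed graph $\Sigma$, take an indeterminate $x_{hh'}$ for every pair of half-edges at a common vertex, and put
\[
A=A_\rho+\sum x_{hh'}\,h\wedge h'.
\]
Cycle spaces are now taken over the field $\mathbb F_2(x)$. The form of every embedding is a specialization of $A$.

\begin{lemma}\label{l:rank}
The rank of $A$ is $\gamma_M^E(\Sigma)$.
\end{lemma}

\begin{proof}
Write $A$ in a basis of cycles, and take a nonsingular principal submatrix of order $\operatorname{rank}A$. Only involutions contribute to its determinant, and the diagonal entries are $0$ or $1$. So the determinant is the square of a polynomial $p$. The variables involving a fixed half-edge $h$ contribute a matrix of rank at most two, so $p$ has degree at most one in them jointly. Thus a monomial of $p$ of maximum degree consists of disjoint pairs of half-edges.

Choose a rotation system in which each of these pairs is consecutive, and exchange any subset of the pairs. The values of $p$ at the resulting embeddings add up to the coefficient of the monomial, which is $1$. So one of these embeddings has Euler-genus $\operatorname{rank}A$.
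\end{proof}

\begin{lemma}\label{l:reduce}
Suppose that $T(d,t,r)$ is a spectrum and $r$ is odd. Then some connected, bridgeless, unbalanced cubic signed graph satisfies \eqref{e:gap} with $F$ even and $F\le2t+r+1$.
\end{lemma}

\begin{proof}
Among the connected signed graphs satisfying \eqref{e:gap} for which $F-\mu$ is odd and at most $2t+r$, choose $\Sigma=(G,\sigma)$ with the fewest edges. It is unbalanced, since both parities occur. It is bridgeless, since one side of a bridge would have the same properties.

\claim{1} $\mu=1$.
\claimproof
Suppose that $\mu\ge2$. The kernel $W$ of $A$ has dimension $\mu-1$. Let $D$ be the subgraph formed by the edges that are nonzero on $W$, and let $K_1,\ldots,K_k$ be its components. Let $N$ be the set of edges outside $D$ with an end in $V(D)$, and let $G_0=G-V(D)$ have $k_0$ components. For $w\in W$, differentiating $Aw=0$ gives
\begin{equation}\label{e:diff}
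A\,\frac{\partial w}{\partial x_{hh'}}=h(w)h'+h'(w)h.
\end{equation}
Evaluating \eqref{e:diff} on $W$ shows that adjacent edges of $D$ are proportional on $W$. So the restriction of $W$ to $K_i$ is spanned by one vector $w_i\in Z(K_i)$. This vector is orthogonal to $Z(K_i)$, so every embedding of $K_i$ has at least two faces. Each edge of $N$ lowers the number of faces by at most one, and hence
\begin{equation}\label{e:neb}
\mu\ge2k+k_0-|N|.
\end{equation}

Let $U\subseteq Z(D)$ be spanned by $W$ and all the derivatives in \eqref{e:diff}. By \eqref{e:diff}, the annihilator of $AU$ is $\langle w_1,\ldots,w_k\rangle\oplus Z(G_0)$. Therefore
\[
\dim U=(\mu-1)+\beta(G)-k-\beta(G_0)=\beta(D)+\mu-(2k+k_0-|N|).
\]
It follows that $U=Z(D)$ and that equality holds in \eqref{e:neb}. For $w\in W$ we have $\sigma(w)^2=A(w,w)=0$, so $\sigma$ vanishes on $U$. Thus every $K_i$ is balanced. Moreover, in any embedding with $\mu$ faces, each $K_i$ has two faces, each component of $G_0$ has one, and the edges of $N$ form a forest on these faces.

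Each component of $G_0$ contains at least two ends of edges of $N$. So $D$ contains at most $2|N|-2k_0=4k-2\mu$ such ends, and some $K=K_i$ contains $q\le3$ of them. If $K$ were spanning, then $N=\varnothing$ by the equality in \eqref{e:neb}, and $\Sigma$ would be balanced. Since $G$ is bridgeless, the $q$ ends therefore belong to $q\in\{2,3\}$ edges leaving $K$, and $\Sigma^-=\Sigma-V(K)$ is connected.

Let $e$ be an edge of $K$. Since $Z(G)=Z(G-e)+W$, Lemma \ref{l:rank} gives an embedding of $\Sigma-e$ of Euler-genus $\gamma_M^E(\Sigma)$. Inserting $e$ gives an embedding of $\Sigma$ with $\mu$ faces in which $e$ is not flat. The two faces of $K$ then lie in different trees of the forest. Hence the $q$ edges end in $q$ distinct faces of the induced embedding $\rho^-$ of $\Sigma^-$. This embedding has $\mu-2+q$ faces, the least possible by the count that proved \eqref{e:neb}.

Now take an embedding of $\Sigma$ with $F$ faces, and switch so that $K$ is all positive. Suppose that $\ell$ faces use only edges of $K$. The other boundary walks through $K$ induce a permutation of the $q$ edges, say with $c$ cycles. The induced embedding of $K$ has $\ell+c$ faces, so $\ell+c$ is even. Form $\Sigma'$ by replacing $K$ with one vertex for each cycle of the permutation.

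Every embedding of $\Sigma'$ extends to an embedding of $\Sigma$ with $\ell$ more faces: if the rotation at a new cubic vertex is reversed, reverse all rotations in $K$. Hence $\Sigma'$ has maximum $F-\ell$ and satisfies \eqref{e:gap}. Its minimum is $(\mu-2+q)+c-q=\mu-2+c$, attained by extending $\rho^-$. The difference of these two numbers is odd and at most $F-\mu$, contrary to the choice of $\Sigma$. \qed

\medskip
Thus $F$ is even and at most $2t+r+1$. It remains to make the graph cubic. Fix an embedding with $F$ faces, and let $h_1,h_2,h_3$ be consecutive at a vertex of degree at least four. Move $\{h_1,h_2\}$ or $\{h_2,h_3\}$ to a new vertex, joined to the old one by a positive edge. A cycle through $h_2$ shows that one of these choices creates no bridge. The operation keeps the face number $F$ and creates no new face numbers. Repeat it, and finally suppress the vertices of degree two.
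\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:nec}]
Lemma \ref{l:reduce} and Proposition \ref{p:faces} give $2t+r+1\ge F\ge3t+2$ with $F$ even. If $t$ is odd, parity gives $F\ge3t+3$. If $t\ge4$, the proposition gives the same bound. The theorem follows.
\end{proof}

\subsection{Chords in the double cover}
For the rest of this section, $\Sigma$ is a counterexample to Proposition \ref{p:faces}; in particular $F\le3t+2$. An embedding with $F$ faces is \emph{optimal}.

\begin{lemma}\label{l:inner}
In an optimal embedding, no cycle touches only one face.
\end{lemma}

\begin{proof}
Suppose that a cycle $C$ touches only $x$. By optimality, flips at vertices touching only $x$ cannot split $x$. So no positive cycle touches only $x$, and $C$ is negative. Detach all other edges from $C$, and let $H$ be the rest of $\Sigma$, with $q$ free ends. Apart from the $F-1$ \emph{old} faces different from $x$, every face of $H$ contains a free end.

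No embedding of $H$ that retains the old faces has two free ends on one face. Otherwise take a piece of boundary between two consecutive free ends, restore $C$, and steer this piece along $C$ so that it closes up. One of the two arcs of $C$ allows this, because $C$ is negative. We would have split $x$. Hence the free ends lie in distinct faces $y_1,\ldots,y_q$, and $H$ has $F-1+q$ faces.

Re-embed $H$ with loss $\ell$, altering at most two of the $y_i$, and reattach the ends to $C$, which on its own has one face. If the ends are still in distinct faces, we obtain $F-\ell$ faces. If two share a face, attach one of them last. The two sides of $C$ then give $F-\ell+1$ and $F-\ell+2$ faces, so \eqref{e:gap} yields
\begin{equation}\label{e:loss}
\ell\ge2t+2.
\end{equation}

No two of the $y_i$ share an edge. Indeed, their common edges cannot form a cycle, which would be positive and touch only $x$. So these edges would lead to a vertex touching three faces. Flipping it contradicts \eqref{e:loss} if the third face is old, and contradicts the second paragraph otherwise.

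Since $\Sigma$ is bridgeless, $H$ has a path touching two of the $y_i$. Extend a shortest one along these two faces. We obtain a path between two free ends that touches no other $y_i$, and so touches at most $F+1$ faces. If $t\ge2$, odd losses $\le3$ are excluded by \eqref{e:gap} and \eqref{e:loss}. Then Lemma \ref{l:steer}(b) joins the two ends with loss at most $2\lfloor F/3\rfloor\le2t$, contrary to \eqref{e:loss}. If $t=1$, then $F\le4$. The first step in the proof of Lemma \ref{l:steer}(b) still loses nothing, since loss $1$ is excluded. Steering through the at most three remaining faces loses at most $3$, again contrary to \eqref{e:loss}.
\end{proof}

Let $\widetilde G$ be the double cover determined by $\sigma$. It is connected, and each embedding of $\Sigma$ lifts to an oriented embedding of $\widetilde G$. We denote the covering involution by a bar. Each face lifts to a \emph{conjugate pair} $x,\bar x$, and if $v$ has type $(x,y,z)$, then $\bar v$ has type $(\bar z,\bar y,\bar x)$. From now on we work in the lift of an optimal embedding. A set of faces is \emph{clean} if it contains no conjugate pair. Flips that touch only a clean set project to flips of $\Sigma$ with the same loss.

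No vertex touches a conjugate pair $x,\bar x$. If its third face were different from both, flipping it in $\Sigma$ would lose exactly one face. So every such vertex would have exactly two edges between $x$ and $\bar x$, and these edges would give a cycle forbidden by Lemma \ref{l:inner}.

A link from a face $x$ to $\bar x$ through a clean set is called \emph{closed}.

\begin{lemma}\label{l:closed}
Every closed link has weight at least $t+1$.
\end{lemma}

\begin{proof}
Let $S$ be the link, with loss exactly $2j$. Flipping $S$ reconnects $x$ and $\bar x$ as a new edge between its two corners would, and loses $2j-1$ further faces. The set $\bar S$ is disjoint from $S$ and acts in the same way on the conjugate faces. But its two corners now lie in one face, which is split. The total loss in $\widetilde G$ is $4j-2$, so we obtain an embedding of $\Sigma$ with $F-2j+1$ faces. Now apply \eqref{e:gap}.
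\end{proof}

Suppose that the edges between two faces $y,y'$ contain a cycle. Making it a face gives, by parity and optimality, an optimal embedding in which all corners of $y$ and $y'$ off the cycle lie in one face. So when we build a closed link, such a cycle serves as a link of weight $0$ from $y$ to $y'$ through the empty set.

A \emph{chord} is a path that is a passage from a face $f$ to $\bar f$ and whose set $X$ of inner faces is clean. A minimal path touching a conjugate pair is a chord, so chords exist. Lemmas \ref{l:links}(d) and \ref{l:closed} give $|X|\ge3t$, and hence
\[
F\in\{3t+1,3t+2\}.
\]
A chord is \emph{tight} if $|X|=3t$. By the same lemmas, the ends of a tight chord are proper. A proper vertex is \emph{regular} if no vertex has the reversed type.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If a chord is shortest among all chords, or among all tight chords, of all optimal embeddings, then both its ends are regular.
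\item If $t\ge2$, no face is adjacent to both members of a conjugate pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the first vertex is not regular, apply (F1) or (F2) to it. The new embedding is optimal, and the faces on the first edge contain $f$. So the path without its first vertex touches a conjugate pair. It contains a shorter chord with at most $|X|$ inner faces.

(b) Otherwise a minimal part of the boundary of this face that touches a conjugate pair gives a closed link of weight $2$, by Lemma \ref{l:links}(d).
\end{proof}

\begin{lemma}\label{l:one}
We have $t\ge2$.
\end{lemma}

\begin{proof}
Suppose that $t=1$, so $F=4$. View the four faces of $\Sigma$ as the vertices of an oriented tetrahedron. Call a type \emph{positive} if it projects to a facet with its boundary orientation. For a positive type $\tau=(p,q,u)$, put $\bar\tau=(\bar p,\bar q,\bar u)$. Let $n(\tau)$ be the number of vertices of type $\tau$ minus the number of the reversed type. The latter is also the number of vertices of type $\bar\tau$.

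By Lemmas \ref{l:links}(b) and \ref{l:closed}, the types $(u,p,q)$ and $(\bar u,q,p)$ do not both occur. Equivalently,
\begin{equation}\label{e:two}
\text{two positive types occurring over one facet never differ in exactly two places.}
\end{equation}
Let $\mathcal T$ be the set of positive types with $n(\tau)>0$. It is nonempty by Lemma \ref{l:basic}(a). Take faces $p,q$ with different projections. Counting ends of $pq$-segments shows that $\sum_{\tau\ni p,q}n(\tau)$ has the same value over both facets that contain these projections. By \eqref{e:two}, neither sum has terms of opposite signs. So if $p,q$ occur together in $\mathcal T$ over one of these facets, they do so over the other.

It follows that $\mathcal T$ has a type over each facet, and that the lifts it uses of a given face of $\Sigma$ do not depend on the facet. Two types of $\mathcal T$ over one facet differ in exactly one place. Hence at most one face of $\Sigma$ has both lifts used. Thus $\mathcal T$ uses a clean triple $L$, a fourth face $y$, and possibly $\bar y$.

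If $\tau$ and $\bar\tau$ both occur, then by \eqref{e:two} no other positive type occurs over their facet. So every positive type that occurs lies in $\mathcal T$ or $\overline{\mathcal T}$. Also, any two adjacent faces $p,q$ meet at a proper vertex. Otherwise they share a cycle while $p,\bar q$ meet at a proper vertex, which gives a closed link of weight $1$.

If $\bar y$ is not used, it follows that no face of $L\cup\{y\}$ is adjacent to a face of $\bar L\cup\{\bar y\}$. This is impossible, as $\widetilde G$ is connected. If $\bar y$ is used, it still follows that no face of $L$ is adjacent to a face of $\bar L$. Apply Lemma \ref{l:gates} to the set $R$ of vertices that touch $L$ but not $\bar y$, with $\bar y$ primary. The gates with third face $\bar y$ that are not external cancel in pairs, so the external flow is nonzero. The internal gates have third face $y$, and some carry arcs. We obtain a closed link of weight $1$ from $\bar y$ to $y$, a contradiction.
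\end{proof}

\subsection{Layers and exits}
Let $P$ be a chord from $f$ to $\bar f$ with the fewest inner faces in its embedding, and let $X$ be the set of these faces. At most one face of $\Sigma$ is missed by $P$. If there is one, call its lifts $g$ and $\bar g$.

In the subgraph induced by the vertices touching only faces of $X$, let $R$ be the component containing the interior of $P$. An \emph{exit} is a vertex outside $R$ with a neighbour in $R$. It has exactly one corner outside $X$, and it is an \emph{$x$-exit} if this corner lies in $x$. A $\bar y$-exit with $y\in X$ would give a chord with fewer inner faces. So $x\in\{f,\bar f,g,\bar g\}$.

\begin{lemma}\label{l:layers}
Suppose that $P$ is tight. Divide $X$ into consecutive triples $L_1,\ldots,L_t$, called \emph{layers}, in the order in which $P$ first touches its faces.
\begin{enumerate}
\item For $j<t$, every face of the later layers is touched after the last vertex touching $L_1\cup\cdots\cup L_j$. Thus reversing $P$ gives the same layers in reverse order.
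\item Each face of $L_j$ is linked to $f$ with weight $j$ through $L_1\cup\cdots\cup L_j$, and to $\bar f$ with weight $t+1-j$ through $L_j\cup\cdots\cup L_t$.
\item For $j\ge2$, there is no link of weight less than $j$ from $f$ to a face of $L_j$ through $L_1$ and at most one of $g,\bar g$. The first vertex of $P$ touching $L_2$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=L_1\cup\cdots\cup L_j$. The part of $P$ up to the first touch of $y\in Y$ links $f$ to $y$ with weight $j$, through faces touched no later than $y$.

Let $j<t$. By Lemma \ref{l:basic}(b), the two faces on the last edge are not on the first edge, so they first appear at different vertices. If both were in $Y$, we could link $f$ to the earlier one, and this face to $\bar f$ through the later one, with total weight $j+1\le t$. Hence the last vertex touching $Y$ has one corner in $Y$, and the rest of $P$ is a passage to $\bar f$. By Lemmas \ref{l:links}(d) and \ref{l:closed}, it has at least $3(t-j)$ inner faces.

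This proves (a), and (b) follows by symmetry. A link as in (c) would extend by (b) to a closed link of weight at most $t$. If the first vertex touching $L_2$ were not proper, the edge before it would be flat, and Lemma \ref{l:links}(d) would give such a link.
\end{proof}

Call a face of $X$ \emph{anchored} if a proper $f$-exit touches it.

\begin{lemma}\label{l:start}
Suppose that the first vertex of $P$ is regular, and let $L$ consist of the first three inner faces of $P$. Then one of the following holds.
\begin{enumerate}
\item There is $w\in X\setminus L$ such that every face of $L\cup\{w\}$ is linked to $f$ with weight $1$ through anchored faces of $L$. At most one of these four faces is not anchored, and it meets an anchored face at a vertex of $R$.
\item One of $g,\bar g$ has an exit touching $L$, and is linked to $f$ with weight $2$ through $L$ and at most one more face, which lies at that exit.
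\end{enumerate}
\end{lemma}

\begin{proof}
Let the first vertex have type $(f,a,b)$. Then $a,b$ are anchored, and $P$ links $f$ to each face of $L$ with weight $1$ through these two. Note that $f$ has no link of weight $2$ to $\bar f$ through $X$.

Suppose that an $x$-exit touches $y\in L$ and $w\in X\setminus L$. If $x=f$, then (a) holds. Otherwise $f\to y\to x$ gives (b). So we may assume that every exit touching $L$ is a gate of $L$. Then Lemma \ref{l:gates} applies, with $f$ as the only primary face.

No primary gate carries $ba$, by regularity. If a foreign gate does, Lemma \ref{l:links}(b) gives (b). Otherwise the external flow is nonzero. Unless (b) holds, no foreign gate carries an arc, so all of $L$ is anchored. The first vertex of $P$ touching a fourth inner face is an internal gate. If it carries an arc, Lemma \ref{l:gates}(b) gives (a) or (b). If not, Lemma \ref{l:links}(d) gives (a).
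\end{proof}

For a tight chord, alternative (a) contradicts Lemma \ref{l:layers}(c). If $F=3t+1$, a shortest chord is tight and misses no face, so (b) fails as well. This proves the first assertion of Proposition \ref{p:faces}.

\subsection{The case $F=3t+2$}
Our counterexample now has $F=3t+2$ and $t\ge4$. In particular, there is no closed link of weight at most $4$.

\begin{lemma}\label{l:tight}
Some optimal embedding has a tight chord.
\end{lemma}

\begin{proof}
Suppose not, and let $P$ be a shortest chord. Then $|X|=3t+1$ and no face is missed. So Lemma \ref{l:start}(a) gives a set $B$ of four faces at $f$, and a corresponding set $B'$ at $\bar f$.

By Lemma \ref{l:basic}(b), the links from $B'$ to $\bar f$ pass through no face adjacent to $f$. Hence no proper $f$-exit touches $B'$, as this would give a closed link of weight $2$. Let $a$ be anchored. Then $a\notin B'$, all exits on $a$ are $f$-exits, and none of them touches $B'$. If $a$ met $B'$ in $R$, a part of its boundary would be a passage from $f$ to a face of $B'$ through $X\setminus B'$. This gives a closed link of weight $3$. So no anchored face meets $B'$ in $R$, and therefore $B\cap B'=\varnothing$.

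Stop $P$ at the first vertex $v$ touching $B'$. This passage has at most $3t-3$ inner faces. If its last edge is flat, it gives a link of weight $t-1$, and hence a closed link of weight $t$. Otherwise $v$ has at most one corner in $B$. The part from the last touch of $B$ to $v$ is then a passage with at most $3t-7$ inner faces. We obtain a closed link of weight $1+(t-2)+1=t$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:faces}]
Let $P$ be a shortest tight chord over all optimal embeddings. Among the optimal embeddings in which $P$ is a tight chord, choose one that minimizes the number of vertices of $P$ before the first touch of $L_2$ plus the number after the last touch of $L_{t-1}$. Both ends of $P$ are regular. Each claim below also holds with $P$ reversed.

\claim{1} For any tight chord, no vertex of $R$ touches both $L_1$ and $L_t$.
\claimproof
Let the ends of the chord have types $(f,a,b)$ and $(\bar f,p,q)$. Suppose that an edge at $R$ lies between $y\in L_1$ and $y'\in L_t$. A cycle of such edges gives a closed link of weight $2$. So the edge lies in a segment, whose ends are in $R$ or are exits.

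Consider any proper vertex of this kind, with faces $y,y',u$. If $u\notin L_1\cup L_t$, it gives a closed link of weight at most $3$. The same is true if $u\in L_1$ and $\{y,u\}\ne\{a,b\}$. For instance, if $y=a$, use $f\to a$ through $b$, then $a\to y'$ through $u$, and then $y'\to\bar f$. The type $(y',b,a)$ is excluded by Lemma \ref{l:links}(b). By symmetry, each such vertex has type $(y',a,b)$ with $y'\in L_t$, or type $(y,p,q)$ with $y\in L_1$.

We may assume that a type $(y',a,b)$ occurs. The $y'a$-segment and the $by'$-segment from this vertex end in types $(a,y',u)$ and $(b,u',y')$. Both must be of the second form. Hence $p=y'=q$, a contradiction. \qed

\claim{2} Every exit is a proper gate of $L_1$ or of $L_t$. Both flows of $L_1$ are zero, and no pair of $L_1$ carries both an external and an internal arc.
\claimproof
Lemma \ref{l:start}(b) holds at both ends of $P$. At the first end, its extra face is linked to $f$ with weight $2$ through $L_1$ and one of $g,\bar g$, so it lies in $L_2$. Thus $f$ is linked to one of $g,\bar g$ through $L_1\cup L_2$, and $\bar f$ is linked to one of them through $L_{t-1}\cup L_t$. The two lifts differ, since otherwise there is a closed link of weight $4$. Hence all of $f,\bar f,g,\bar g$ have exits. So every exit is the first vertex of a chord $P'$ running through $R$. This chord is tight, with inner set $X$ and layers $L_1',\ldots,L_t'$.

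Along $P$, take the earlier of the last touches of $L_1'$ and $L_t'$, and continue to the next touch of the other of these layers. By Claim 1 for $P'$, this is a passage between them. By Lemma \ref{l:closed}, it has at least $3t-6$ inner faces, so it touches all other faces of $X$. Each of these is therefore touched after the last touches of three faces, and is not in $L_1$ by Lemma \ref{l:layers}(a).

Thus $L_1\subseteq L_1'\cup L_t'$. The faces of $L_1$ are connected by adjacencies in $R$, so Claim 1 gives $L_1\in\{L_1',L_t'\}$. The same holds for $L_t$. Hence $L_1'\in\{L_1,L_t\}$, which proves the first assertion.

By Lemma \ref{l:layers}(c) for the chords $P'$, the third face of an external gate of $L_1$ has no link of weight $1$ through $L_1$ to $X\setminus L_1$. The first vertex of $P$ touching $L_2$ carries an internal arc. So Lemma \ref{l:gates}(b), with no foreign faces, shows that the external flow is zero. A pair with an external arc therefore has external arcs in both directions, and has no internal arc by Lemma \ref{l:links}(b). Since such a pair exists, the internal flow is zero too. \qed

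\medskip
Let $v$ be the first vertex of $P$ touching $L_2$. By Claim 2 we may write $L_1=\{a,b,c\}$, where $a,b$ lie on the first edge and $v$ touches $b$, $c$ and $w_1\in L_2$.

\claim{3} There is $w_2\in L_2\setminus\{w_1\}$ such that each of $w_1,w_2$ is linked through $L_1$ to every face of $L_1$ with weight $1$, and to $f$ with weight $2$.
\claimproof
First, $v$ is regular. Otherwise apply (F2) to $v$. The path $P$ remains a tight chord, and $L_{t-1}$ is unchanged. Before $v$, the path touches $a$ and the two new faces that contain $w_1$. If it also touches the third new face there, it reaches its second layer earlier, contrary to our choice. If not, the third new face is outside the first layer. But it consists of pieces of $b$ and $c$, so it is last touched before the last corner of $w_1$. This contradicts Lemma \ref{l:layers}(a).

As the internal flow is zero, some internal gate carries the arc opposite to that of $v$. Its third face $w_2$ differs from $w_1$. Lemma \ref{l:links}(a) links $b$ and $c$ to both $w_i$. The link $f\to b\to w_i$ has weight $2$, so $w_2\in L_2$ by Lemma \ref{l:layers}(c).

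It remains to link $a$. Both flows are zero, so counting ends of $bc$-segments shows that the types $(a,b,c)$ and $(a,c,b)$ occur equally often in $R$. If they occur, use Lemma \ref{l:links}(b). If not, the $bc$-segment from $v$ ends at an internal gate, which we use to define $w_2$. Then $P$ and this segment contain passages from $a$ to $w_1$ and to $w_2$ through $\{b,c\}$. \qed

\claim{4} No face of $L_1$ is adjacent to $\bar f$.
\claimproof
By Lemma \ref{l:basic}(b), only $c$ could be. Now $f$ is linked to $c$ with weight $1$ through $\{a,b\}$. So there is a closed link of weight at most $2$, unless $c$ and $\bar f$ meet at a proper vertex with third face $\bar u$, where $u\in\{a,b\}$. The conjugate vertex links $u$ to $\bar c$ through $f$. It suffices to link $c$ to $u$ with weight at most $1$ through at most one face, different from $f$ and $\bar f$.

If $u=b$, use $v$. Let $u=a$. If no edge at $R$ lies between $a$ and $c$, then $P$ contains a passage from $a$ to $c$ through $b$. Otherwise use the cycle, or an end of the segment, containing such an edge. This end touches neither $f$ nor $\bar f$, by Lemma \ref{l:basic}(b). \qed

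\medskip
By Claim 2, the boundaries of the faces in $L_2\cup\cdots\cup L_{t-1}$ lie in $R$. Together with Claim 4 at both ends, this shows that $f$ is adjacent only to faces of $L_1\cup\bar L_t$ and at most one of $g,\bar g$. A minimal part of the boundary of $f$ touching both $L_1$ and $\bar L_t$ is thus a passage with at most two inner faces. Taking conjugates, we find $y\in L_1$ and $y'\in L_t$ such that
\begin{equation}\label{e:close}
\text{$y'$ is linked to $\bar y$ with weight $1$ through $\bar f$ and at most one of $g,\bar g$.}
\end{equation}

Put $B=L_1\cup\{w_1,w_2\}$, and let $B'=L_t\cup\{w_1',w_2'\}$ be the corresponding set at the other end. We claim that some $z\in B$ is linked to some $z'\in B'$ with weight $t-3$ through $X\setminus(L_1\cup L_t)$. Take a minimal subpath of $P$ touching $B$ and $B'$. If it has an edge, it is a passage with at most $3t-10$ inner faces, and we are done.

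Otherwise a face of $B$ and a face of $B'$ share an edge at $R$. By Claim 1, one of them is outside $L_1\cup L_t$, so they share a cycle or a proper vertex of $R$. This gives the link, unless the vertex has two faces in the same set, say $B$, and one of these lies in $L_1$. In that case the two faces are not $a$ and $b$, by Claim 2. Hence $f$ is linked with weight $2$ through $B$ to the third face of the vertex. That face is in $B'$, so it is linked to $\bar f$ with weight at most $2$ through $L_t$. This closed link of weight $4$ is impossible.

So $z$ and $z'$ exist. If $z\in L_1$ or $z'\in L_t$, then $f\to z\to z'\to\bar f$ is a closed link of weight at most $t$. Otherwise Claim 3 and \eqref{e:close} give the closed link
\[
y\to z\to z'\to y'\to\bar y
\]
of weight $1+(t-3)+1+1=t$. Both cases contradict Lemma \ref{l:closed}, and the proposition is proved.
\end{proof}

\section{Conclusions}\label{s:con}
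Two cases separate Theorem \ref{t:main} from a complete list of spectra. The first is $(t,r)=(2,3)$. Our proof that $F\ge3t+3$ uses the absence of closed links of weights $3$ and $4$, so it does not apply when $t=2$. We expect this pair to follow the general rule.

\begin{conjecture}
No connected signed graph has spectrum $\{d,d+2,d+4,d+5,d+6,d+7\}$.
\end{conjecture}

By Lemma \ref{l:reduce} and Proposition \ref{p:faces}, it would suffice to show that every connected, bridgeless, unbalanced cubic signed graph with $F=8$ has an embedding with five or seven faces.

The second case is $d=1$. For $d=0$ the signed graph is balanced, and the spectra are exactly the sets $T(0,t,0)$. For $d=1$, that is, for projective-planar signed graphs, Theorem \ref{t:nec} still applies. However, the chains of Section \ref{s:suff} start at the Klein bottle, and we have not determined which sets $T(1,t,r)$ occur.

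\end{document}
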